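\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\N}{\mathbb{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\CP}{C^{\Pi}}
\newcommand{\U}{\mathcal{U}}
\let\ge=\geqslant
\let\le=\leqslant

\begin{document}

\title{Kolmogorov complexity given a homogeneous set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Kolmogorov complexity, Ramsey's theorem, thin sets,
$\Pi^1_1$ complexity, low basis}

\begin{abstract}
How much can a string $x$ be compressed if we choose a coloring of
$n$-tuples of integers and an adversary then gives us, as an oracle,
an infinite homogeneous set of his choice? For $n=1$ the answer was
found in~\cite{hll}: down to $C^{\zero'}(x)$, and no further. We
answer the question for all $n$, with $O(1)$ precision.

For computable colorings the answer is $C^{\zero^{(n)}}(x)$. The case
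$n=2$ is a quantitative form of Seetapun's theorem on pairs. For
arbitrary colorings and $n\ge2$ the answer is the $\Pi^1_1$ complexity
of $x$. This also gives a version of the limit formula of~\cite{ver}
in which large numbers are replaced by large functions.

Then we let the adversary use $\ell$ colors. The answer is still the
$\Pi^1_1$ complexity if $\ell<n$, while for $\ell\ge n$ one cannot go
below $C^{\zero^{(\omega)}}(x)$. This threshold differs from the
threshold $2^{n-1}$ for encoding infinite sets, found in~\cite{cp}. It
follows that for $n\le\ell<2^{n-1}$, although every hyperarithmetical
set can be encoded, only arithmetical sets can be decoded by finitely
many machines.
\end{abstract}

\maketitle

\section{Large numbers and partitions}

We write $C^Z(x)$ for the plain Kolmogorov complexity of a binary
string $x$ with oracle $Z$. An \emph{$n$-tuple} is an $n$-element
subset of $\N$, listed in increasing order. A \emph{coloring} of
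$n$-tuples always has finitely many colors. An infinite set $H$ is
\emph{$\ell$-thin} for a coloring if the $n$-tuples from $H$ have at
most $\ell$ colors, and \emph{homogeneous} if it is $1$-thin. Put
$$
R_{n,\ell}(x)=\min_c\ \max\{C^H(x)\mid H\text{ is $\ell$-thin for }c\},
$$
where $c$ ranges over all colorings of $n$-tuples. We abbreviate
$R_{n,1}$ to $R_n$, and write $R_n^{\rm comp}$ if $c$ is required to be
computable. The coloring may depend on $x$ in any way, but the decoder
sees only $H$. Constants in $O(1)$ may depend on $n$ and $\ell$. They
do not depend on $x$, on the coloring, or on the number of colors.

A partition of $\N$ can force all elements of $H$ to be large: make
$[0,t]$ one of the parts. Vereshchagin~\cite{ver} proved that a large
number is worth exactly the halting problem:
$$
\limsup_{t\to\infty}C(x|t)=C^{\zero'}(x)+O(1).
$$
Harrison-Trainor, Liu and Lutz~\cite[Theorem 6.5]{hll} showed that no
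partition into two parts does better. Their theorem concerns the
pigeonhole principle. As far as we know, the same question for Ramsey's
theorem itself, that is, for $n\ge2$, has not been answered.

All our lower bounds are statements about lists. A \emph{list operator
of size $d$} is a computable function that maps every finite
$E\subset\N$ to a set $L(E)$ of at most $d$ strings, so that
$L(E)\subset L(E')$ whenever $E$ is an initial segment of $E'$. For
infinite $H$, let $L(H)$ be the union of $L(E)$ over the finite initial
segments $E$ of $H$. When $L$ and $d$ are fixed, we say that a finite
set $E$ \emph{fits} a finite set of strings $T$ if
$$
\#(L(E)\cup T)\le d.
$$
If any set fits $T$, then $\#T\le d$.

The main example is the operator $L_k$ of size $2^k$. To get $L_k(E)$,
run all programs shorter than $k$ with oracle $E$, and keep the outputs
of those that halt within $\max E$ steps and ask no question above
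$\max E$; put $L_k(\varnothing)=\varnothing$. Then
$L_k(H)=\{x\mid C^H(x)<k\}$. Recall also the usual counting argument.
If the sets $V_k$ are uniformly $Z$-enumerable and $\#V_k\le2^k$, then
$C^Z(x)\le k+O(1)$ for $x\in V_k$, because the ordinal number of $x$ in
$V_k$, written with exactly $k$ bits, determines both $k$ and $x$.

We need the result of~\cite{hll} relative to an oracle and for any
number of parts, so we include a proof. Safe sets are taken
from~\cite{hll}. The method of adding elements as long as a size bound
survives is the one used for the limit formula in~\cite{bmsv}. A
\emph{tail} of $X$ is a set $X\setminus[0,t]$.

\begin{lemma}\label{partition}
Let $X$ be infinite and let $L$ be a list operator of size $d$.
Uniformly in $L$ and $d$, we can $X'$-enumerate a set $V$ of at most
$d$ strings that contains every $x$ with the following property: some
tail of $X$ has a finite partition such that $x\in L(H)$ for every
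infinite $H$ contained in one part.
\end{lemma}

\begin{proof}
Call $T$ \emph{safe} if for some $m$ and $t$ the set $X\setminus[0,t]$
can be split into $m$ parts so that every finite subset of a part fits
$T$. For fixed $T,m,t$, such partitions form an $X$-effectively closed
subset of a compact space, and $X'$ decides whether this subset is
empty. So the family of safe sets is $X'$-enumerable.

Start with the safe set $T=\varnothing$. Search for $y\notin T$ such
that $T\cup\{y\}$ is safe, add $y$ to $T$, and repeat. At most $d$
searches succeed. Let $V$ be the final value of $T$. It suffices to
show that if $x$ has the stated property and $T$ is safe, then
$T\cup\{x\}$ is safe.

Take the common refinement of the partitions for $T$ and for $x$, and
pass to a tail in which no nonempty part is finite. A finite subset $E$
of a part is then an initial segment of an infinite subset $H$ of a
part. Some initial segment $E'$ of $H$ extends $E$ and has
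$x\in L(E')$. Since $E'$ fits $T$ and
\begin{equation}\label{absorb}
L(E)\cup T\cup\{x\}\subset L(E')\cup T,
\end{equation}
the set $E$ fits $T\cup\{x\}$.
\end{proof}

This proof uses the fact that every finite monochromatic set, apart
from those that meet a bounded initial interval, extends to an infinite
one. For pairs that is false. Each of the next three sections deals
with this difficulty in a different way.

\section{Computable colorings}

Seetapun~\cite{ss} proved that a computable coloring of pairs cannot
make all its homogeneous sets compute a given noncomputable set. For
$n\ge2$, computable colorings of $n$-tuples can encode in this way
exactly the $\zero^{(n-2)}$-computable sets (see the survey of these
results in~\cite{patey}). For finite strings they provide two more
jumps.

\begin{theorem}\label{computable}
For every $n\ge1$,
$$
R_n^{\rm comp}(x)=C^{\zero^{(n)}}(x)+O(1).
$$
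Two colors are enough for the upper bound.
\end{theorem}

By~\cite{jockusch}, every computable coloring has a homogeneous set
that is computable in $\zero^{(n)}$. This does not give the lower
bound, since the program for that set depends on the coloring, and the
coloring may contain $x$. We use instead one set that serves all
computable colorings. The next lemma is a diagonal form of Jockusch's
construction of prehomogeneous sets~\cite{jockusch}; closely related
sets are studied in~\cite{hj}.

\begin{lemma}\label{diagonal}
For every $n\ge1$ there is an infinite set $X$ with
$X'\le_T\zero^{(n)}$ such that, for every computable coloring of
$n$-tuples, the color of a tuple from some tail of $X$ depends only on
its first element.
\end{lemma}

\begin{proof}
We use the low basis theorem~\cite{js} in the following form. For every
$Z$ there is $Q\ge_T Z$ with $Q'\le_T Z'$ that computes, uniformly,
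total $\{0,1\}$-valued extensions of all partial $Z$-computable
$\{0,1\}$-valued functions.

First we remove one coordinate. Let $m\ge2$ and let $Y\le_T Z$ be
infinite. We find $Z_1\ge_T Z$ with $Z_1'\le_T Z''$, and an infinite
$Z_1$-computable set $Y_1\subset Y$, such that every $Z$-computable
coloring of $m$-tuples is independent of its last argument on some tail
of $Y_1$. It is enough to treat colorings with two colors, since every
coloring is determined by finitely many of them.

Apply the low basis theorem to $Z$ to get $Q$, and to $Z'$ to get
$Z_1$. There is a uniformly $Q$-computable sequence $c_0,c_1,\ldots$ of
two-colorings of $m$-tuples that includes all the $Z$-computable ones.
Given two $Q$-computable sets with infinite union, $Z_1$ can select an
infinite one. Indeed, finiteness of a $Q$-computable set is a
$Z'$-enumerable property. Consider the partial $Z'$-computable function
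that waits until one of the two sets turns out to be finite and then
names the other. Any total extension of it makes a correct selection.

Put $A_0=Y$. Given an infinite $Q$-computable set $A_s$, let
$y_s=\min A_s$. Classify the elements $y\in A_s\setminus\{y_s\}$ by the
values $c_e(\sigma\cup\{y\})$, where $e\le s$ and $\sigma$ ranges over
the $(m-1)$-tuples from $\{y_0,\ldots,y_s\}$. There are finitely many
classes. Use $Z_1$ to select an infinite class $A_{s+1}$. The set
$Y_1=\{y_0,y_1,\ldots\}$ is as required: $c_e$ is independent of its
last argument on $\{y_e,y_{e+1},\ldots\}$.

A $Z$-computable coloring $c$ of $m$-tuples induces a $Z_1$-computable
coloring of $(m-1)$-tuples: append to a tuple the next element of
$Y_1$ and apply $c$. So we can start with $Z=\varnothing$, $Y=\N$ and
perform this step for $m=n,n-1,\ldots,2$. After $j$ steps the oracle
$Z_j$ satisfies $Z_j'\le_T\zero^{(j+1)}$. Let $X$ be the set obtained
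after $n-1$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{computable}]
We begin with the upper bound. Applying the limit lemma $n$ times, we
get a computable $\{0,1\}$-valued function $a$ such that
$$
\zero^{(n)}(i)=\lim_{y_1}\cdots\lim_{y_n}a(i,y_1,\ldots,y_n).
$$
Let $p$ be a shortest program for $x$ with oracle $\zero^{(n)}$, and
let $u$ bound its oracle questions. Call a tuple \emph{right} if
$a(i,y_1,\ldots,y_n)=\zero^{(n)}(i)$ for all $i\le u$, and \emph{wrong}
otherwise. This coloring is computable, as it involves only finitely
many bits of $\zero^{(n)}$. Every infinite set contains a right tuple:
choose $y_1,\ldots,y_n$ in turn, each large enough. Hence all tuples
from a homogeneous set $H$ are right. To obtain $x$ from $p$ and $H$,
take the first $n$ elements of $H$ and run $p$ with the oracle
$a(\cdot,y_1,\ldots,y_n)$.

For the lower bound, fix $X$ from Lemma~\ref{diagonal}. Let $V_k$ be
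the set given by Lemma~\ref{partition} for $X$ and $L_k$. These sets
are uniformly $\zero^{(n)}$-enumerable, and $\#V_k\le2^k$. Suppose that
a computable coloring $c$ witnesses $R_n^{\rm comp}(x)<k$. Split a
suitable tail of $X$ into parts according to the color of the tuples
that begin with a given element. Every infinite subset $H$ of a part is
homogeneous for $c$, so $x\in L_k(H)$. Thus $x\in V_k$, and
$C^{\zero^{(n)}}(x)\le k+O(1)$.
\end{proof}

\section{Arbitrary colorings and $\Pi^1_1$ complexity}

Now we allow any partial function with a $\Pi^1_1$ graph to be a
decompressor. By $\Pi^1_1$ uniformization there is an optimal one. We
denote the corresponding complexity by $\CP(x)$. It is the plain
version of the higher prefix complexity of Hjorth and Nies~\cite{hn}.
For the standard facts about $\Pi^1_1$ sets used below,
see~\cite{sacks}.

The counting argument remains valid: if the sets $V_k$ are uniformly
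$\Pi^1_1$ and $\#V_k\le2^k$, then $\CP(x)\le k+O(1)$ for $x\in V_k$.
Indeed, order $V_k$ by a $\Pi^1_1$ norm and break ties
lexicographically. For $x\in V_k$, the set of predecessors of $x$ is
uniformly $\Delta^1_1$. So the relation ``$x$ is the $i$th element of
$V_k$'' is $\Pi^1_1$.

\begin{theorem}\label{higher}
If $1\le\ell<n$, then
$$
R_{n,\ell}(x)=\CP(x)+O(1).
$$
In particular, $R_n(x)=\CP(x)+O(1)$ for all $n\ge2$. One coloring with
$\ell+1$ colors gives the upper bound for all $x$.
\end{theorem}

The upper bound rests on the known fact that a large enough function
enumerates a given $\Pi^1_1$ set (see~\cite{solovay,ghpt}). The use of
gaps to make thin sets sparse is also known~\cite{dorais,cp}. Here we
must make sure that the decoder needs no additional advice.

\begin{lemma}\label{modulus}
Let $D$ be a partial function with a $\Pi^1_1$ graph. There are a
nondecreasing function $f\colon\N\to\N$ and an oracle machine that
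computes $D$ from every function $g$ such that $g(m)\ge f(m)$ for all
$m$.
\end{lemma}

\begin{proof}
Number the pairs $(p,z)$ by integers $e$. There are uniformly
computable trees $S_e\subset\N^{<\omega}$ such that $S_e$ is
well-founded exactly when $D(p)=z$. For each ill-founded $S_e$ choose a
branch $\pi_e$. Let $f(m)$ be the maximum of the values $\pi_e(i)$ with
$e+i\le m$ (zero if there are none).

Let $g\ge f$, and consider the subtree of $S_e$ formed by the sequences
$\sigma$ with $\sigma(i)\le g(e+i)$ for all $i<|\sigma|$. If $S_e$ is
ill-founded, this subtree contains $\pi_e$. If $S_e$ is well-founded,
it is finite by K\"onig's lemma. Its finiteness is a $g$-enumerable
event. On input $p$, the machine searches for $z$ for which this event
occurs.
\end{proof}

The lower bound is a quantitative form of Solovay's
theorem~\cite{solovay} that only hyperarithmetical sets can be encoded
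into a subset of every infinite set. We could follow the proof of
Lemma~\ref{partition} and ask at each step whether some infinite set
has all its finite subsets fitting $T$. But this question is
$\Sigma^1_1$, and the resulting set would only be computable in
Kleene's $\mathcal{O}$. To get a $\Pi^1_1$ set, we accept every string
that appears to be addable at some ordinal stage.

\begin{lemma}\label{cover}
Let $L$ be a list operator of size $d$. There is a set $V$ of at most
$d$ strings, $\Pi^1_1$ uniformly in $L$ and $d$, that contains every
$x$ with the following property: for some coloring of tuples,
$x\in L(H)$ for all homogeneous $H$.
\end{lemma}

\begin{proof}
For a finite set of strings $T$, let $S_T$ consist of the finite sets
$F\subset\N$ all of whose subsets fit $T$. Ordered by end extension,
$S_T$ is a tree, computable uniformly in $T$. Put $\rho(T)=\infty$ if
$S_T$ has an infinite branch and $\rho(T)=0$ if $S_T$ is empty.
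Otherwise let $\rho(T)$ be the ordinal rank of the root, plus one. Then
$\rho(\varnothing)=\infty$, and $\rho(T)\ge1$ implies $\#T\le d$.

For a computable ordinal $\alpha\ge1$, call a string $y$
\emph{$\alpha$-free} if
$$
\rho(T)\ge\alpha\ \Rightarrow\ \rho(T\cup\{y\})\ge\alpha
\qquad\text{for all finite }T.
$$
Let $V$ consist of the strings that are $\alpha$-free for some such
$\alpha$. The relation $\rho(T)\ge\alpha$ is $\Delta^1_1$ uniformly in a
notation for $\alpha$, and the set of notations is $\Pi^1_1$. So $V$ is
uniformly $\Pi^1_1$.

To bound the size of $V$, let $y_1,\ldots,y_m$ be distinct strings,
where $y_i$ is $\alpha_i$-free. Number them so that
$\alpha_1\ge\cdots\ge\alpha_m$. Starting from
$\rho(\varnothing)=\infty$, induction gives
$\rho(\{y_1,\ldots,y_i\})\ge\alpha_i$ for all $i$. Since
$\alpha_m\ge1$, we get $m\le d$.

Now let $x$ have the stated property. We first claim that
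\begin{equation}\label{free}
\rho(T)=\infty\ \Rightarrow\ \rho(T\cup\{x\})=\infty.
\end{equation}
A branch of $S_T$ is an infinite set $X$ all of whose finite subsets
fit $T$. By Ramsey's theorem, $X$ has a subset $Y$ that is homogeneous
for the coloring associated with $x$. Every finite $E\subset Y$ is an
initial segment of a homogeneous set $H\subset Y$, and $x\in L(H)$. As
in~\eqref{absorb}, it follows that $E$ fits $T\cup\{x\}$. So $Y$ gives
a branch of $S_{T\cup\{x\}}$.

It remains to replace $\infty$ in~\eqref{free} by a computable ordinal.
We use Spector's boundedness theorem in its effective form: from an
index of a $\Sigma^1_1$ family of well-founded computable trees, one
can compute a notation for an ordinal that exceeds all their ranks.
Given a notation for $\beta$, the family
$$
B_\beta=\{T\mid\rho(T\cup\{x\})<\beta\}
$$
is uniformly $\Delta^1_1$. By~\eqref{free}, the trees $S_T$ with
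$T\in B_\beta$ are well-founded. Hence there is a computable sequence
of notations for ordinals $1=\beta_0<\beta_1<\cdots$ such that
$\rho(T)<\beta_{i+1}$ for all $T\in B_{\beta_i}$. Their supremum
$\alpha$ is computable. If $\rho(T\cup\{x\})<\alpha$, then
$T\in B_{\beta_i}$ for some $i$, and so $\rho(T)<\alpha$. Thus $x$ is
$\alpha$-free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
Take $f$ from Lemma~\ref{modulus} for the optimal $\Pi^1_1$
decompressor. Color a tuple $y_1<\cdots<y_n$ by the number of indices
$i\in\{2,\ldots,\ell+1\}$ such that $y_i<f(y_1)$. Let
$H=\{h_0<h_1<\cdots\}$ be $\ell$-thin.

Suppose that $h_{m+\ell}<f(h_m)$ for some $m$. For each
$a\in\{0,\ldots,\ell\}$, the elements $h_m,\ldots,h_{m+a}$ followed by
large elements of $H$ form a tuple of color $a$. This gives $\ell+1$
colors, which is impossible. So the function $g(m)=h_{m+\ell}$
satisfies $g(m)\ge f(h_m)\ge f(m)$ for all $m$. Therefore one fixed
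machine computes the optimal decompressor from $H$, and
$C^H(x)\le\CP(x)+O(1)$.

Conversely, homogeneous sets are $\ell$-thin. So if $R_{n,\ell}(x)<k$,
then $x$ belongs to the set that Lemma~\ref{cover} provides for $L_k$.
The counting argument gives $\CP(x)\le k+O(1)$.
\end{proof}

The left side of Vereshchagin's formula can be written as
$\min_s\max_{t\ge s}C(x|t)$. Here is what happens if we replace numbers
by functions, ordered pointwise.

\begin{corollary}
$$
\min_{f\colon\N\to\N}\ \max_{g\ge f}\,C^g(x)=\CP(x)+O(1).
$$
\end{corollary}

\begin{proof}
The upper bound is Lemma~\ref{modulus}. For the lower bound we may
assume that $f$ is nondecreasing. Color $y_1<y_2$ according to whether
$y_2\ge f(y_1)$. Every homogeneous set $\{h_0<h_1<\cdots\}$ uniformly
computes the function $g(m)=h_{m+1}\ge f(m)$. Hence
$R_2(x)\le\max_{g\ge f}C^g(x)+O(1)$, and Theorem~\ref{higher} applies.
\end{proof}

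\section{Thin sets}

The condition $\ell<n$ in Theorem~\ref{higher} cannot be weakened. Let
$\zero^{(\omega)}$ be the uniform join of all the sets $\zero^{(m)}$.

\begin{theorem}\label{thin}
If $\ell\ge n$, then
$$
R_{n,\ell}(x)\ge C^{\zero^{(\omega)}}(x)-O(1).
$$
\end{theorem}

The difference $C^{\zero^{(\omega)}}(x)-\CP(x)$ is unbounded: the first
string of length $k$ that is incompressible relative to
$\zero^{(\omega)}$ has $\Pi^1_1$ complexity $O(\log k)$. So
$R_{n,\ell}=\CP+O(1)$ holds if and only if $\ell<n$.

The reason for the threshold is that $n$ colors are enough to extend
finite homogeneous sets. By a \emph{graded coloring} of a set we mean a
coloring of its nonempty subsets of size at most $n$. A finite or
infinite set is homogeneous for it if subsets of equal size always have
equal colors.

\begin{lemma}\label{extend}
Let $X$ be infinite and let $c$ be a coloring of $n$-tuples. Some tail
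of $X$ has a graded coloring such that every finite homogeneous set is
an initial segment of a set $H\subset X$ that is $n$-thin for $c$.
\end{lemma}

\begin{proof}
For a nonprincipal ultrafilter $\U$ on $X$, put $c_n^\U=c$. For
$j=n-1,\ldots,0$ and a $j$-tuple $\sigma$, put
$$
c_j^\U(\sigma)=\lim_{y\to\U}c_{j+1}^\U(\sigma\cup\{y\}).
$$
The set $A_\U=\{y\in X\mid c_1^\U(\{y\})=c_0^\U(\varnothing)\}$ belongs
to $\U$. Finitely many of these sets, say $A_{\U_1},\ldots,A_{\U_q}$,
cover a tail of $X$. Otherwise their complements and the tails of $X$
would generate a proper filter, and an ultrafilter $\U$ extending it
would contain the complement of $A_\U$.

Color a $j$-tuple $\sigma$ from this tail, where $1\le j\le n$, by
$$
\bigl(c_j^{\U_1}(\sigma),\ldots,c_j^{\U_q}(\sigma)\bigr).
$$
Let $E$ be finite and homogeneous. Its singletons have equal colors, so
$E\subset A_\U$ for some $\U$ among $\U_1,\ldots,\U_q$. Extend $E$ to
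an infinite set $H\subset X$ by adding larger and larger elements. Each
new element $y$ is chosen so that
$$
c_{j+1}^\U(\sigma\cup\{y\})=c_j^\U(\sigma)
$$
for all $j<n$ and all $j$-tuples $\sigma$ of elements already present.
These are finitely many conditions, each true on a set in $\U$, so the
choice is possible.

Let $\tau$ be an $n$-tuple from $H$, and let $j=\#(\tau\cap E)$.
Removing the new elements of $\tau$ from the largest down, we get
$c(\tau)=c_j^\U(\tau\cap E)$. By homogeneity of $E$, this value depends
only on $j\in\{0,\ldots,n\}$. Since $E\subset A_\U$, the values for
$j=0$ and $j=1$ coincide. So $H$ has at most $n$ colors.
\end{proof}

\begin{lemma}\label{arith}
For every $n$ there is $r$ with the following property. Given a list
operator $L$ of size $d$, one can compute uniformly, with oracle
$\zero^{(r(d+1))}$, a set $V$ of at most $d$ strings that contains
every $x$ such that, for some coloring of $n$-tuples, $x\in L(H)$ for
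all $n$-thin $H$.
\end{lemma}

\begin{proof}
We maintain a pair $(X,T)$, where $X$ is infinite and all finite
subsets of $X$ fit $T$. We start with $(\N,\varnothing)$. Call a string
$y\notin T$ \emph{addable} if some tail of $X$ has a graded coloring
all of whose finite homogeneous sets fit $T\cup\{y\}$.

For a fixed string, tail and number of colors, such colorings form an
$X$-effectively closed subset of a compact space. So $X''$ decides
whether an addable string exists. If there is none, we stop and output
$V=T$. Otherwise $X'$ finds an addable $y$, a tail and a number of
colors, and computes the leftmost suitable coloring.

Now apply the usual proof of Ramsey's theorem to this coloring, for
each of the sizes $1,\ldots,n$ in turn. That proof only has to select
infinite classes in finite partitions, and two jumps suffice for each
reduction of the exponent. So we get an infinite homogeneous set
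$X_1\subset X$, uniformly computable in $X^{(r)}$ for some $r\ge2$ that
depends only on $n$. All finite subsets of $X_1$ fit $T\cup\{y\}$. We
continue with $(X_1,T\cup\{y\})$.

Since $\#T\le d$, the process stops in at most $d+1$ rounds, and each
round costs at most $r$ jumps.

Let $x$ and a coloring $c$ be as in the statement, and let $(X,T)$ be
the final pair. Apply Lemma~\ref{extend} to $X$ and $c$. Every finite
homogeneous set $E$ is an initial segment of an $n$-thin set
$H\subset X$, and $x\in L(H)$. The initial segments of $H$ fit $T$, so
by~\eqref{absorb} the set $E$ fits $T\cup\{x\}$. If $x$ were not in
$T$, it would be addable. Hence $x\in V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
For $\ell\ge n$, every $n$-thin set is $\ell$-thin. So if
$R_{n,\ell}(x)<k$, then $x$ belongs to the set that Lemma~\ref{arith}
provides for $L_k$. These sets have at most $2^k$ elements and are
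uniformly computable in $\zero^{(\omega)}$.
\end{proof}

\section{Corollary on encodable sets}

A set $Z\subset\N$ is \emph{$(n,\ell)$-encodable} if for some coloring
of $n$-tuples every $\ell$-thin set computes $Z$. Cholak and
Patey~\cite{cp} proved that the encodable sets are exactly the
hyperarithmetical ones if $\ell<2^{n-1}$. For larger $\ell$ they are
the arithmetical sets as long as $\ell$ is less than the $n$th Catalan
number, and the computable sets from there on.

In this definition the decoding machine may depend on the thin set.
Call $Z$ \emph{boundedly $(n,\ell)$-encodable} if finitely many
machines suffice, that is, if every $\ell$-thin set computes $Z$ by one
of the machines in a fixed finite list. For this notion the first
threshold drops from $2^{n-1}$ to $n$.

\begin{theorem}\label{sets}
\textup{(a)} If $\ell<n$, the boundedly $(n,\ell)$-encodable sets are
exactly the hyperarithmetical sets, and one machine is enough.

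\textup{(b)} If $\ell\ge n$, every boundedly $(n,\ell)$-encodable set
is arithmetical.

\textup{(c)} If $n\ge3$, every arithmetical set is boundedly
$(n,n)$-encodable.
\end{theorem}

For example, take triples and allow three colors. Some coloring makes
every thin set compute $\zero^{(\omega)}$, but no coloring does so with
finitely many decoding machines.

\begin{proof}
(a) Apply Lemma~\ref{modulus} to the characteristic function of a
hyperarithmetical set, and use the coloring from the proof of
Theorem~\ref{higher}. The converse is Solovay's theorem~\cite{solovay}.

(b) Suppose that $d$ machines suffice for $Z$. For each $m$, define a
list operator of size $d$ that lists the first $m$ output bits of every
machine that produces them, with the same bounds on time and oracle
questions as in $L_k$. Lemma~\ref{arith} gives sets $V_m$ of at most
$d$ strings, uniformly computable in $\zero^{(r(d+1))}$, such that
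$V_m$ contains the first $m$ bits of $Z$. Consider the tree of strings
$w$ whose prefix of length $m$ belongs to $V_m$ for every $m\le|w|$. It
has at most $d$ infinite branches, and $Z$ is one of them. An isolated
branch is computable from the tree, so $Z\le_T\zero^{(r(d+1))}$.

(c) We show that for every $Z$ there are a coloring of $n$-tuples and
two machines, one of which computes $Z'$ from $Z\oplus H$ whenever $H$
is $n$-thin. This is enough: a set that is $n$-thin for a product of
colorings is $n$-thin for each factor, so by induction $2^m$ machines
suffice for $\zero^{(m)}$. The coloring compares true gaps with their
approximations, an idea used in~\cite{cp}.

Let $Z'_s$ be the part of $Z'$ enumerated in $s$ steps. Let $f(u)$ be
the least $s$ such that $Z'_s$ and $Z'$ agree below $u$. Color
$y_1<\cdots<y_n$ by the triple $(a,b,v)$, where
\begin{itemize}
\item $a$ is the number of indices $i\ge2$ with $y_i<f(y_1)$;
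\item $b=1$ if $y_3<f(y_2)$, and $b=0$ otherwise;
\item $v=1$ if $Z'_{y_2}$ and $Z'_{y_n}$ differ below $y_1$, and $v=0$
otherwise.
\end{itemize}
The bit $v$ is $Z$-computable. Call a tuple a \emph{cluster} if
$y_n<f(y_1)$, that is, if $a=n-1$. Every infinite set contains tuples
of color $(0,0,0)$ with arbitrarily large $y_1$: take a sparse enough
tuple. Let $H=\{h_0<h_1<\cdots\}$ be $n$-thin.

Suppose first that no cluster in $H$ has $v=0$. On input $u$, the first
machine finds a tuple in $H$ with $y_1>u$ and $v=0$. This tuple is not
a cluster, so $u\in Z'$ if and only if $u\in Z'_{y_n}$.

Now suppose that some cluster in $H$ has $v=0$. Replacing its last
elements by large elements of $H$, we see that all $n$ values of $a$
occur in $H$. Since $H$ is $n$-thin, $a$ determines $b$ and $v$ on $H$.
So every cluster has $v=0$, and every tuple with $a=0$ has $b=0$. The
latter fact, applied to tuples that begin with $h_0,y,y'$, shows that
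for all $y<y'$ in $H\setminus\{h_0\}$,
\begin{equation}\label{sparse}
y\ge f(h_0)\ \Rightarrow\ y'\ge f(y).
\end{equation}

Let $y_1<y_2$ be the first two elements of a cluster, so that
$y_2<f(y_1)$. If $y_1=h_0$, then $h_1\le y_2<f(h_0)$. If $y_1>h_0$,
then $h_1\le y_1<f(h_0)$ by~\eqref{sparse}. In both cases $h_1<f(h_0)$.
Hence some tuple in $H$ that begins with $h_0,h_1$ has $v=1$.

The second machine finds such a tuple. It is not a cluster, so its last
element $t$ is at least $f(h_0)$. On input $u$, the machine takes
$y<y'$ in $H$ with $y>\max(u,t)$. By~\eqref{sparse}, $u\in Z'$ if and
only if $u\in Z'_{y'}$.
\end{proof}

\textbf{Remark}. By part (c), for $n\ge3$ and every $m$ we have
$R_{n,n}(x)\le C^{\zero^{(m)}}(x)+O(1)$, with a constant that depends
on $m$. So the oracle $\zero^{(\omega)}$ in Theorem~\ref{thin} cannot
in general be replaced by any finite jump. We have not determined
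$R_{n,\ell}$ exactly for $\ell\ge n\ge2$, and we have not treated
prefix complexity.

\end{document}
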